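\documentclass[cmp,final,numbook]{svjour}
\usepackage{amsmath,amssymb,times}
\def\r{\mathbb R}
\def\c{\mathbb C}
\def\hyp{\mathbb H}
\def\f{\varphi}
\def\bnb{\bar{\nabla}}
\def\Mt{\widetilde M}
\def\Up{\Upsilon}
\def\Sch{{\cal S}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}
\title{Bi-conformal geometry and its application to the classification of quasiconformal Anosov flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subtitle{The case of rank two and the hypothesis of transitivity}
\institute{}
\titlerunning{Bi-conformal geometry and quasiconformal Anosov flows}
\maketitle

\begin{abstract}
An Anosov flow is {\em uniformly quasiconformal} if its derivative has bounded distortion on the stable and on the
unstable bundle. Fang classified the transitive flows of this kind whose two bundles have rank at least three. The case
in which a bundle has rank two has been known only under further hypotheses. We settle this case, and we do so without
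assuming transitivity: if one rank is two and the other is at least two, the flow is smoothly orbit equivalent to the
suspension of an affine automorphism of a flat manifold or to a hyperbolic geodesic flow. The same conclusion is proved
in all ranks $\geq2$, again without transitivity, if one of the bundles has a continuous invariant conformal structure.
The flow resembles a {\em bi-conformal vector field} and is studied through a connection adapted to its splitting. The
normal form of the bi-conformal equations loses one equation in rank two, and we show that hyperbolicity restores it.
\end{abstract}

\section{Introduction}
\label{intro}
A recurring theme in Geometry and Dynamics is that a transformation which preserves a rigid structure and has complicated
orbits should come from a homogeneous model. Conformal structures are a classical testing ground for this principle. An
Anosov flow $\f_t$ contracts one bundle $E^s$ and expands another bundle $E^u$, so it cannot be conformal, but it may well
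be conformal on each of the two bundles separately. More generally it may satisfy
\be
\|D\f_t|_{E_x}\|\,\|(D\f_t|_{E_x})^{-1}\|\leq K\quad\mbox{for}\ E=E^s,E^u\ \mbox{and all}\ x,t,
\label{qc}
\ee
in which case it is called uniformly quasiconformal. There are two known sources of examples: the geodesic flows of
hyperbolic manifolds, and the suspensions of suitable automorphisms of tori. When both bundles are lines (\ref{qc}) is
empty, and there are many other flows, some of them not even transitive \cite{FW}. The problem is to decide whether the two
known families exhaust the possibilities when the ranks $p=\dim E^s$ and $q=\dim E^u$ are at least two.

The question goes back to the work of Sullivan, Kanai and Yue on geodesic flows \cite{SULLIVAN,KANAI93,YUE}. Ghys
classified the holomorphic Anosov diffeomorphisms of complex surfaces \cite{GHYS}. Sadovskaya treated contact flows and
symplectic diffeomorphisms \cite{SAD}. Kalinin and Sadovskaya treated transitive diffeomorphisms with $p,q\geq3$, and
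those with $p,q\geq2$ on infranilmanifolds \cite{KS}. Fang \cite{FANG04,FANG07} solved the problem for transitive flows with
$p,q\geq3$. He also reached rank two under additional hypotheses, such as the smoothness of $E^s\oplus E^u$, and this
covers all transitive diffeomorphisms. More recently Abouanass classified the transitive, transversely holomorphic Anosov
flows in dimension five, where $p=q=2$ \cite{ABOUANASS}. Partially hyperbolic versions were studied in \cite{BX}. To the
best of our knowledge two points have remained open: the classification of general flows with a bundle of rank two, and
the need for transitivity.

Our approach has a parallel in a different subject. A vector field which rescales two complementary blocks of a metric by
independent factors is called bi-conformal \cite{GPS}. Garc\'{\i}a-Parrado \cite{GP} observed that such fields should not
be studied with the metric connection. He replaced it with a {\em bi-conformal connection} which, when both blocks are
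integrable, acts along each leaf as the connection of that leaf and has no mixed components. With this connection the
equations split into two independent conformal problems. They close into a normal form whenever both ranks are at least
three, and the completely integrable case consists of the bi-conformally flat spaces. In rank two one equation of the
normal form is multiplied by zero and disappears. A similar pattern appears for the splitting of an Anosov flow, where the
data are a priori only continuous or measurable, and we recover the lost equation from the dynamics.

The outcome is the following (theorem \ref{main}). Let $\f$ be a $C^\infty$ uniformly quasiconformal Anosov flow on a closed
connected manifold, with $p,q\geq2$, and suppose that at least one of these conditions holds:
\begin{enumerate}
\item[(a)] $p=2$ or $q=2$;
\item[(b)] $E^s$ or $E^u$ has a continuous invariant conformal structure;
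\item[(c)] $\f$ is transitive.
\end{enumerate}
Then $\f$ is transitive, and up to a $C^\infty$ orbit equivalence it belongs to one of the two known families. Thus the case
of rank two is solved with no extra hypothesis, the classification of transitive flows is complete, and conformal flows
are automatically transitive. Under (c) alone the case $p,q\geq3$ is Fang's theorem and the case $p=q=2$ is essentially
that of \cite{ABOUANASS}. What is new is the case of mixed ranks and the statements without transitivity. We do not decide
whether a non-transitive flow with $p,q\geq3$ can satisfy (\ref{qc}) while violating (b).

Several of our tools are borrowed. A connection without mixed components was used in dynamics by Kanai \cite{KANAI88}. The
Schwarzian derivative of holonomies appears in \cite{GHYS}, and M\"obius holonomies on compactified leaves are central to
\cite{KS,FANG07}. The construction of an invariant measurable conformal structure is due to Sullivan and Tukia
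\cite{SULLIVAN,TUKIA}. The two steps which replace transitivity are a length-area estimate for the Schwarzian derivative
(theorem \ref{moebius}) and a capacity argument which locates the singularities of the holonomies (proposition
\ref{rectangles}).

The paper is arranged as follows. Section \ref{definitions} fixes the notation and lists the facts quoted from the theory
of Anosov flows. The bi-conformal connection of the flow is defined in section \ref{connection}, and the normal form is
established in section \ref{normal}. In section \ref{integration} we integrate it and prove transitivity. The smooth
classification is obtained in section \ref{classification} and illustrated in section \ref{examples}. Two auxiliary
results are proved in the appendices.

\section{Quasiconformal and bi-conformal Anosov flows}
\label{definitions}
Throughout the paper $M$ is a closed connected manifold with an auxiliary Riemannian metric. On it $\f_t$ is a $C^\infty$
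Anosov flow with generator $X$ and splitting $TM=E^s\oplus\r X\oplus E^u$. We always assume
$$
p=\dim E^s\geq2,\qquad q=\dim E^u\geq2 .
$$
The strong foliations are $W^s$, $W^u$, with leaf distances $d^s$, $d^u$ and leaf balls $W^s_\epsilon(x)$,
$W^u_\epsilon(x)$. The weak foliations are $W^{cs}$, $W^{cu}$, with tangent bundles $E^{cs}$, $E^{cu}$. We identify $E^u$
with $TM/E^{cs}$ and $E^s$ with $TM/E^{cu}$. For local product structure, basic sets and attractors we refer to \cite{FH}.

The {\em distortion} of a linear isomorphism $A$ is $\|A\|\|A^{-1}\|$. A {\em stable holonomy} is the holonomy of $W^{cs}$
along a path in one of its leaves, regarded as a map between open subsets of strong unstable leaves. The maps
$\f_t:W^u(x)\to W^u(\f_tx)$ are particular cases. Unstable holonomies are defined by reversing time. M\"obius maps and
similarities are allowed to reverse the orientation.

\begin{definition}
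The flow is {\em uniformly quasiconformal} if (\ref{qc}) holds for some $K$. It is {\em bi-conformal} if $E^s$ and $E^u$
carry continuous conformal structures invariant under $D\f_t$.
\end{definition}

The second property implies the first. It says that the flow rescales the two blocks of a metric on $TM/\r X$ by
independent factors, which is the finite form of the condition of \cite{GPS,GP}. From now on $\f$ is assumed to be
uniformly quasiconformal. We quote three facts.

\begin{enumerate}
\item[F1.] The bundles $E^{cs}$ and $E^{cu}$ are $C^1$. This is the $C^1$ section theorem \cite{HPS,HASSELBLATT}. For
$E^{cs}$ it requires that $\|D\f_t|_{E^s}\|$ times the distortion of $D\f_t|_{E^u}$ tend to zero uniformly as
$t\to+\infty$, which follows from (\ref{qc}). Hence the holonomies are $C^1$.
\item[F2.] There are $C^\infty$ diffeomorphisms $H_x:E^u_x\to W^u(x)$, depending continuously on $x$ in the $C^\infty$
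topology, such that $H_x(0)=x$, $DH_x(0)={\rm id}$ and $\f_t\circ H_x=H_{\f_tx}\circ D\f_t$. If $y\in W^u(x)$ then
$H_y^{-1}\circ H_x$ is affine. The same holds for $W^s$. See \cite{SAD} and appendix A.
\item[F3.] If $\f$ is transitive then it is bi-conformal. This is proved in \cite{SAD} for mixing flows and for transitive
diffeomorphisms. A transitive Anosov flow which is not mixing is a suspension with constant roof \cite{PLANTE}, so both
cases are covered.
\end{enumerate}
Transitivity plays no role in F1 and F2.

\section{The bi-conformal connection of the flow}
\label{connection}
By F2 every strong unstable leaf is an affine space, and so it has a flat connection which is invariant under the flow.
This tells us how to transport $E^u$ along $W^u$. To transport it along $W^{cs}$ we
ask that the mixed components vanish in product coordinates, as they do in \cite{GP}. This means that we use the derivative of the stable
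holonomy, which exists by F1.

\begin{definition}[bi-conformal connection]
The bi-conformal connection $\bnb$ on $E^u$ is the continuous connection whose parallel transport is the affine one along
$W^u$ and the derivative of the stable holonomy along $W^{cs}$. It is defined on $E^s$ by reversing time.
\end{definition}

This connection is invariant under the flow, its transport along an orbit is $D\f_t$, and it is flat on every weak leaf of
either family. Its usefulness comes from the next property, in which the length of the path is irrelevant.

\begin{lemma}
Let $c$ be a path contained in a leaf of $W^{cs}$ or of $W^{cu}$. The parallel transport of $E^u$ along $c$ has distortion
at most $2K^2$, and it preserves any continuous invariant conformal structure on $E^u$. The same is true for $E^s$.
\label{transport}
\end{lemma}
\begin{proof}
Suppose that $c$ lies in a weak stable leaf. It is homotopic in that leaf to a path $c_0$ in a strong stable leaf followed
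by an orbit segment of some duration $t_0$. For every $t$ the transport along $c$ therefore equals
$$
D\f_{t_0-t}\circ L_t\circ D\f_t,
$$
where $L_t$ is the transport along $\f_t\circ c_0$. The length of this last path tends to zero as $t\to+\infty$. Hence the
distortion of $L_t$ tends to one with respect to any continuous metric on $E^u$. The outer factors have distortion at most
$K$, and distortion one if the metric represents an invariant conformal structure. For a weak unstable leaf let
$t\to-\infty$.\qed
\end{proof}

We make each strong leaf into a Euclidean space by transporting the metric from one of its points, and we call the
resulting charts {\em linear coordinates}. By lemma \ref{transport},
\be
\mbox{in linear coordinates all holonomies have distortion at most }(2K^2)^3.
\label{bounded}
\ee
If $E^u$ has a continuous invariant conformal structure, we choose the metric in that class. The structure is then constant
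in linear coordinates, and the stable holonomies are $C^1$ conformal maps.

\section{Normal form for the holonomies}
\label{normal}
We first recall what the normal form of \cite{GP} says about a single flat block. Let $h$ be a smooth conformal map between
open subsets of the Euclidean space $(\r^q,{\rm g})$. Write $h^*{\rm g}=e^{2f}{\rm g}$ and $\Up=df$. The 1-form $\Up$
measures the difference between the flat connection and its pull-back. Since both have zero Ricci tensor,
\be
(q-2)B+({\rm tr}\,B)\,{\rm g}=0,\qquad B\equiv\nabla\Up-\Up\otimes\Up+\frac12|\Up|^2{\rm g}.
\label{normal-form}
\ee
For $q\geq3$ this gives $B=0$. The system closes, and its solutions are the M\"obius maps. For $q=2$ only the trace of $B$
is constrained. If $h$ is holomorphic, the remaining component $B_{zz}$ is one half of the Schwarzian derivative
$$
\Sch h=\left(\frac{h''}{h'}\right)'-\frac12\left(\frac{h''}{h'}\right)^2 .
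$$
Our aim in this section is to prove that stable holonomies satisfy $B=0$ in rank two as well.

\subsection{Conformal coordinates}
\begin{definition}
A system of {\em conformal coordinates} consists of a homeomorphism $\psi:W\to\r^q$ for each strong unstable leaf $W$,
chosen so that all stable holonomies become smooth conformal maps.
\end{definition}

No dependence on the leaf is required, and we use the same letter $\psi$ for all leaves. In such coordinates the flow maps
are conformal bijections of $\r^q$, and hence similarities.

\begin{proposition}
Conformal coordinates exist in each of the following cases.
\begin{enumerate}
\item $E^u$ has a continuous invariant conformal structure. The linear coordinates are then conformal coordinates.
\item $q=2$.
\end{enumerate}
\label{coordinates}
\end{proposition}
\begin{proof}
In the first case the holonomies are $C^1$ and conformal in linear coordinates. For $q=2$ such maps are holomorphic or
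antiholomorphic. For $q\geq3$ they are locally M\"obius, by the $C^1$ version of Liouville's theorem \cite{HARTMAN}.

In the second case we use the method of \cite{SULLIVAN,TUKIA}. The conformal structures on $E^u_x$ form a hyperbolic
plane. Let ${\cal K}(x)$ be the set of those obtained by pulling back the auxiliary metric along paths in $W^{cs}(x)$ which
start at $x$. By lemma \ref{transport} this set lies within a uniform distance of the class of the auxiliary metric. Let
$\tau(x)$ be the centre of the smallest closed disc containing it.

Transport along weak stable leaves maps the sets ${\cal K}(x)$ isometrically onto one another. Therefore $\tau$ is invariant
under all stable holonomies. It is also a Borel field. Indeed, paths can be continued to nearby leaves, so the function
$(x,\kappa)\mapsto\sup\{d(\kappa,\kappa'):\kappa'\in{\cal K}(x)\}$ is lower semicontinuous. It is continuous and proper in
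$\kappa$, and $\tau(x)$ is its unique minimiser.

In linear coordinates on a leaf $W$, the field $\tau$ is thus a bounded measurable conformal structure on the plane. The
measurable Riemann mapping theorem \cite{AB} provides a quasiconformal homeomorphism $\psi:W\to\c$ which takes $\tau$ to
the standard structure. In these coordinates the holonomies are quasiconformal, and conformal almost everywhere. They are
therefore holomorphic or antiholomorphic.\qed
\end{proof}

\subsection{The missing equation in rank two}
The idea is to measure how the Schwarzian derivative of the holonomy varies along a stable leaf. We cut the leaf into small
cells, on each of which the variation is bounded by an area. The sum of these areas stays bounded. Since $p\geq2$, a typical
segment meets only a small fraction of the cells.

\begin{theorem}
In any system of conformal coordinates, all stable holonomies are locally M\"obius maps.
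\label{moebius}
\end{theorem}
\begin{proof}
By (\ref{normal-form}) we may assume that $q=2$. Whenever a Schwarzian derivative is taken, we conjugate the coordinate in
the target if this is needed to make the map holomorphic. We shall use the chain rule
\be
\Sch(F\circ G)=(\Sch F\circ G)\,G'^2+\Sch G
\label{chain}
\ee
and the bound $|\Sch F(z)|\leq6/R^2$, valid when $F$ is univalent on the disc of centre $z$ and radius $R$ \cite{NEHARI}.

Choose $\delta_0>0$ so small that, for $d(a,b)\leq\delta_0$, sliding along local weak stable plaques defines an injective
holonomy
$$
h_{a,b}:W^u_{\delta_0}(a)\to W^u(b).
$$
Fix $0<\epsilon\ll\delta\ll\delta_0$ and a finite $\epsilon$-dense set $\{m_j\}\subset M$. Below $C$ denotes constants which
depend only on the flow and the metric. The constants $C'$ may depend on all the choices made except for the time $T$ and
the index $i$.

Fix $x\in M$ with $\psi(x)=0$, and put $V=W^u_\epsilon(x)$. Let $S\subset W^s_\epsilon(x)$ be a round ball about $x$ in linear
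coordinates. Define
$$
\sigma(s)=\Sch(\psi\circ h_{x,s}\circ\psi^{-1})(0),\qquad s\in S .
$$
We shall show that $\sigma$ is constant, hence equal to $\sigma(x)=0$. This suffices. Indeed, $x$ is arbitrary, so by
(\ref{chain}) the Schwarzian derivative at the initial point of the holonomy along a strong stable path does not change as
the endpoint moves. The flow maps are similarities. Thus every stable holonomy has zero Schwarzian derivative at every
point.

\medskip
\noindent
{\em The cells.} Given $T>0$, take a maximal family of points $s_i\in S$ such that the points $a_i=\f_{-T}s_i$ are at mutual
$d^s$-distance at least $\delta$. The family is finite, and the closed sets
$$
S_i=\{s\in S:\ d^s(\f_{-T}s,a_i)\leq\delta\}
$$
cover $S$. Their diameters are at most a number $r_T$ which tends to zero as $T\to\infty$. For each $i$ choose $j=j(i)$ with
$d(a_i,m_j)\leq\epsilon$, and put
$$
G_i=h_{a_i,m_j}\circ\f_{-T}\circ h_{x,s_i}:V\to W^u_{C\epsilon}(m_j),\qquad A_i={\rm area}\,\psi(G_i(V)).
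$$
The maps $G_i$ are injective stable holonomies. The diameters of their images tend to zero with $1/T$, uniformly in $i$, and
so $\max_iA_i\to0$.

\medskip
\noindent
{\em Oscillation on a cell.} Let $s\in S_i$ and $a=\f_{-T}s$. As germs at $x$,
$$
\f_{-T}\circ h_{x,s}=h_{m_j,a}\circ G_i ,
$$
because strong stable leaves are simply connected, so that the two sides are holonomies along homotopic paths from $x$ to
$a$. Let $F_a$ and $\hat G_i$ be the coordinate expressions of $h_{m_j,a}$ and $G_i$. Since $\f_{-T}$ is a similarity,
(\ref{chain}) gives
$$
\sigma(s)=\Sch F_a(\hat G_i(0))\,\hat G_i'(0)^2+\Sch\hat G_i(0).
$$
The last term does not depend on $s\in S_i$. The map $F_a$ is univalent on the fixed domain $\psi(W^u_{\delta_0}(m_j))$, and
$\hat G_i(0)$ lies in a fixed compact subset of that domain. Hence $|\Sch F_a(\hat G_i(0))|\leq C'$. Moreover $\psi(V)$
contains a fixed disc about $0$, and the mean value inequality on that disc yields $|\hat G_i'(0)|^2\leq C'A_i$. We conclude
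that
\be
|\sigma(s)-\sigma(s')|\leq C'A_i\qquad\mbox{for}\ s,s'\in S_i.
\label{oscillation}
\ee
The cells containing a given point form a neighbourhood of it, and $\max A_i\to0$. So $\sigma$ is continuous.

\medskip
\noindent
{\em The sum of the areas.} We claim that $G_i(V)$ and $G_k(V)$ are disjoint if $i\neq k$ and $j(i)=j(k)$. Otherwise there
are points
$$
v\in\f_{-T}h_{x,s_i}(V),\qquad v'\in\f_{-T}h_{x,s_k}(V)
$$
on one weak stable plaque, at distance at most $C\epsilon$ in that plaque. Their forward orbits stay $C\epsilon$-close. For
$0\leq t\leq T$ the orbit of $v$ stays $C\epsilon$-close to that of $a_i$, because at time $T$ the two points are
$C\epsilon$-close on one unstable leaf. The same applies to $v'$ and $a_k$. Thus
$$
d(\f_ta_i,\f_ta_k)\leq C\epsilon\qquad\mbox{for}\ 0\leq t\leq T .
$$
The continuous function $t\mapsto d^s(\f_ta_i,\f_ta_k)$ is at most $2\epsilon$ at $t=T$. It is comparable to the distance in
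$M$ as long as it is at most $\delta_0$. Letting $t$ decrease to zero we obtain $d^s(a_i,a_k)\leq C\epsilon<\delta$, which is a
contradiction. There are finitely many points $m_j$, and the sets $\psi(W^u_{C\epsilon}(m_j))$ are bounded. Therefore
\be
\sum_iA_i\leq C'.
\label{sum}
\ee

\medskip
\noindent
{\em Averaging over segments.} Let $a\neq b$ be interior points of $S\subset\r^p$. Let $w$ run over a small ball in the
hyperplane orthogonal to $b-a$. The segment $[a+w,b+w]$ is connected and is covered by finitely many closed cells. Hence
$|\sigma(b+w)-\sigma(a+w)|$ is at most the sum of the oscillations on the cells which it meets. The values of $w$ for which
it meets a given cell form a set of measure at most $C'r_T^{p-1}$. By (\ref{oscillation}) and (\ref{sum}),
$$
\int|\sigma(b+w)-\sigma(a+w)|\,dw\leq C'r_T^{p-1}\sum_iA_i\leq C'r_T^{p-1}.
$$
The left hand side does not depend on $T$, and the right hand side tends to zero because $p\geq2$. By continuity
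$\sigma(a)=\sigma(b)$.\qed
\end{proof}

\section{Integration of the normal form}
\label{integration}
In this section we assume that conformal coordinates have been given on the strong unstable leaves. About the stable bundle
we use only (\ref{bounded}). We lift the flow and the foliations to the universal cover $\Mt$, whose deck group is
$\Gamma$. Strong leaves lift homeomorphically.

By theorem \ref{moebius} the foliation $W^{cs}$ has a transverse M\"obius structure. Its distinguished charts are the
projections onto local unstable leaves followed by $\psi$. Since $\Mt$ is simply connected, there is a continuous developing
map
$$
D:\Mt\to S^q=\r^q\cup\{\infty\},
$$
equivariant under a homomorphism $\rho$ from $\Gamma$ to the M\"obius group. It is constant on weak stable leaves, and
locally it separates weak stable plaques.

On a strong unstable leaf $W^u(x)$ the map $D\circ\psi^{-1}$ is locally M\"obius, so it is the restriction of one M\"obius
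transformation of $S^q$. Consequently $D$ is a homeomorphism of $W^u(x)$ onto the complement of a single point. We denote
this point by $\xi(x)$. It is the integrated counterpart of the 1-form $\Up$ in (\ref{normal-form}). For $z\neq\xi(x)$ let
$P(x,z)$ be the point of $W^u(x)$ at which $D=z$. We shall use the following properties.
\begin{enumerate}
\item $\xi$ is constant on weak unstable leaves, $\xi(x)\neq D(x)$, and $P(\f_tx,z)=\f_tP(x,z)$. These are immediate.
\item $\xi$ and $P$ are continuous. To see this take a large compact ball $V\subset W^u(x)$, so that $D(V)$ contains the
complement of a prescribed neighbourhood of $\xi(x)$. For $x'$ close to $x$ there is a stable holonomy
$h_{x'}:V\to W^u(x')$, which is continuous in $x'$ and satisfies $D\circ h_{x'}=D$. Hence $\xi(x')\notin D(V)$, and
$P(x',z)=h_{x'}(P(x,z))$ for $z\in D(V)$.
\item Each orbit in $W^{cs}(y)$ meets $W^s(y)$ exactly once. Otherwise some $\f_t$ with $t>0$ would preserve $W^s(y)$, and
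it would have a fixed point $x$ there. The identity $D\circ\f_t=D$ would then force $\f_t$ to be the identity on $W^u(x)$,
which is absurd.
\end{enumerate}

The next result says that the unstable holonomy between two stable leaves has at most one singular point.

\begin{proposition}
Let $x\in\Mt$, $z\neq\xi(x)$ and $y=P(x,z)$. Put
$$
U=\{s\in W^s(x):\xi(s)\neq z\},\qquad U'=\{s\in W^s(y):\xi(s)\neq D(x)\}.
$$
Then $W^s(x)\setminus U$ has at most one point. For $s\in U$ the orbit of $P(s,z)$ meets $W^s(y)$ at a single point $k(s)$.
The map $k$ is a homeomorphism of $U$ onto $U'$, it satisfies $\xi\circ k=\xi$, and it extends to a homeomorphism $\hat k$
between the one-point compactifications of $W^s(x)$ and $W^s(y)$.
\label{rectangles}
\end{proposition}
\begin{proof}
Let $U_0$ and $U_0'$ be the components of $U$ and $U'$ containing $x$ and $y$ respectively. The map $s\mapsto P(s,z)$ is
continuous on $U_0$, and $D$ is constant on its image. So this image lies in $W^{cs}(y)$, and the map is continuous for the
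topology of that leaf. By property 3 we obtain a continuous map $k:U_0\to W^s(y)$. The points $s$ and $k(s)$ are joined by
paths in $W^{cu}(s)$ which can be chosen locally continuously in $s$. Thus $k$ is locally an unstable holonomy. By F1 and
(\ref{bounded}) it is a local $C^1$ diffeomorphism of bounded distortion in linear coordinates.

We have $\xi(k(s))=\xi(s)\neq D(s)=D(x)$, so that $k(U_0)\subset U_0'$. Since $x=P(y,D(x))$, the same construction gives a
map $k':U_0'\to U_0$. If $k(s)=\f_tP(s,z)$, then
$$
P(k(s),D(x))=\f_tP(s,D(s))=\f_ts,
$$
and hence $k'(k(s))=s$. By symmetry $k$ and $k'$ are mutually inverse.

Let $s_n\in U_0$ converge to a boundary point of $U_0$ in $W^s(x)$. Then $\xi(s_n)\to z$. If $k(s_n)$ accumulated at a point
$s'\in W^s(y)$, we would have $\xi(s')=z=D(s')$, which is impossible. Hence $k(s_n)\to\infty$. The same argument applies to
$k'$. Proposition \ref{extension} of appendix B now shows that $k$ extends to the compactifications and that
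$W^s(x)\setminus U_0$ has at most one point. If this point exists it is a boundary point of $U_0$, so $\xi=z$ there. Thus
$U_0=U$, and likewise $U_0'=U'$.\qed
\end{proof}

\begin{theorem}
Exactly one of the following alternatives holds.
\begin{enumerate}
\item[I.] $\xi$ is constant on $\Mt$. In this case every weak unstable leaf meets every strong stable leaf.
\item[II.] For every $x$ the map $\xi$ is a homeomorphism of $W^s(x)$ onto $S^q\setminus\{D(x)\}$. In particular $p=q$.
\end{enumerate}
\label{dichotomy}
\end{theorem}
\begin{proof}
Note first that a subset of $\Mt$ which is saturated by $W^{cs}$ and by $W^u$ is open, and so is its complement. It is
therefore empty or equal to $\Mt$.

Suppose that $\xi$ is constant on some $W^s(x)$, and apply proposition \ref{rectangles} with any $z\neq\xi(x)$. Then
$U=W^s(x)$. Since $\hat k$ is a bijection, $U'=W^s(y)$, and $\xi$ is constant on $W^s(y)$. So the set of points on whose
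strong stable leaf $\xi$ is constant is saturated by $W^{cs}$ and $W^u$, and it equals $\Mt$. Hence $\xi$ is constant.
Furthermore, each $k$ being a bijection between full leaves, the union of the weak unstable leaves which meet $W^s(x)$ equals
$\bigcup_zW^{cs}(P(x,z))$. This set is also saturated by both foliations, and we obtain I.

Suppose now that $\xi$ is non-constant on every strong stable leaf. Given such a leaf and $z\in S^q$, we can choose a base
point $x$ in the leaf with $\xi(x)\neq z$. By proposition \ref{rectangles} the value $z$ is taken at most once. Thus $\xi$ is
injective on every strong stable leaf.

Fix $x$, choose $s_0\in W^s(x)\setminus\{x\}$ and take $z=\xi(s_0)$. Then $\hat k(s_0)=\infty$. So $\hat k(\infty)$ is a point
of $W^s(y)\setminus U'$, at which $\xi=D(x)$. From $\xi\circ k=\xi$ we get
\be
\xi(s)\to D(x)\qquad\mbox{as}\ s\to\infty\ \mbox{in}\ W^s(x),
\label{limit}
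\ee
and this holds for every $x$. Finally let $z$ be a value not taken by $\xi$ on $W^s(x)$. For this $z$ the map $k$ is a
homeomorphism of $W^s(x)$ onto $W^s(y)$. Applying (\ref{limit}) to both leaves gives $z=D(y)=D(x)$. Hence $\xi$ extends to a
continuous bijection of the compactified leaf onto $S^q$, and II follows.\qed
\end{proof}

\subsection{Transitivity}
\begin{theorem}
If conformal coordinates exist, then $\f$ is transitive.
\label{transitive}
\end{theorem}
\begin{proof}
Let $\Lambda\subset M$ be a basic set which is an attractor. It contains the unstable leaves of its points.

We first check that $W^s(x)\cap\Lambda$ has at least two points for each $x\in\Lambda$. The set $\Lambda$ cannot be a compact
weak unstable leaf, because the flow expands the volume of such a leaf. So some product box contains two distinct weak
unstable plaques of $\Lambda$. As $W^{cs}(x)\cap\Lambda$ is dense in $\Lambda$, the leaf $W^{cs}(x)$ crosses this box. There
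one of its local strong stable leaves meets both plaques. Moving the two points of intersection along the flow proves the
assertion.

Let $\tilde\Lambda$ be the preimage of $\Lambda$ in $\Mt$, and let ${\cal B}$ be the union of the weak stable leaves which
meet $\tilde\Lambda$. Take $s\in{\cal B}$ and $z\neq\xi(s)$. There is a point $x\in W^s(s)\cap\tilde\Lambda$ with
$\xi(x)\neq z$. In case I any point of this intersection will do. In case II we use that $\xi$ is injective on $W^s(s)$ and
that the intersection has at least two points. By proposition \ref{rectangles},
$$
P(s,z)\in W^{cs}(P(x,z)),\qquad P(x,z)\in W^u(x)\subset\tilde\Lambda .
$$
Hence $W^u(s)\subset{\cal B}$. Being saturated by $W^{cs}$ and $W^u$, the set ${\cal B}$ equals $\Mt$.

Every forward orbit in $M$ therefore converges to $\Lambda$, and $\Lambda$ is the only basic set. It follows that every point
of $M$ lies on the unstable leaf of a point of $\Lambda$, so that $\Lambda=M$.\qed
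\end{proof}

\section{Geometric characterisation of quasiconformal Anosov flows}
\label{classification}
We can now collect our results. A $C^\infty$ orbit equivalence is a $C^\infty$ diffeomorphism which takes oriented orbits to
oriented orbits.

\begin{theorem}[Classification]
Let $\f$ be a $C^\infty$ uniformly quasiconformal Anosov flow on a closed connected manifold, with $p,q\geq2$. Assume that
at least one of the following holds:
\begin{enumerate}
\item[(a)] $\min(p,q)=2$;
\item[(b)] $E^s$ or $E^u$ has a continuous invariant conformal structure;
\item[(c)] $\f$ is transitive.
\end{enumerate}
Then $\f$ is transitive and bi-conformal, and it is $C^\infty$ orbit equivalent to one of these flows:
\begin{enumerate}
\item[I.] the suspension of an affine Anosov diffeomorphism of a closed flat manifold, whose linear part is a similarity on
the stable and on the unstable subspace;
\item[II.] the geodesic flow on $\Gamma\backslash T^1\hyp^{q+1}$, where $p=q$ and $\Gamma$ is a cocompact discrete group of
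isometries of the real hyperbolic space acting freely on $T^1\hyp^{q+1}$.
\end{enumerate}
\label{main}
\end{theorem}

\begin{proof}
In cases (a) and (b) proposition \ref{coordinates} gives conformal coordinates, after reversing time if necessary. By
theorem \ref{transitive} the flow is transitive. So in all three cases it is bi-conformal, by F3.

We now discard the coordinates used so far and take linear coordinates on both families of strong leaves. They are conformal
coordinates for $\f$ and for its time reversal. Section \ref{integration} then provides developing maps
$$
D_u:\Mt\to S^q,\qquad D_s:\Mt\to S^p,
$$
which are constant on the leaves of $W^{cs}$ and $W^{cu}$ respectively. Denote by $\rho_u,\rho_s$ and $\xi_u,\xi_s$ the
corresponding homomorphisms and points at infinity.

The maps $D_u\circ H_x$ are M\"obius and depend continuously on $x$ in the $C^0$ topology, hence also in the $C^\infty$
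topology. Thus $D_u$ is uniformly smooth along $W^u$ and constant along $W^{cs}$. By Journ\'e's lemma \cite{JOURNE} it is
$C^\infty$, and the same holds for $D_s$. So $(D_u,D_s)$ is a smooth submersion whose kernel is $\r X$. In the terminology of
\cite{GP}, the local orbit spaces are bi-conformally flat.

In particular $TM/E^{cs}$ and its invariant conformal structure are smooth. We choose a smooth metric $|\cdot|_u$ in this
conformal class. After replacing it by $\int_0^T\f_t^*|\cdot|_u^2\,dt$ with $T$ large, we may assume that
\be
\frac{d}{dt}|D\f_tv|_u>0\qquad\mbox{for all}\ v\neq0.
\label{adapted}
\ee
Similarly we choose $|\cdot|_s$ on $TM/E^{cu}$, with negative derivative. We treat separately the two alternatives of
theorem \ref{dichotomy} for $\xi_u$.

\medskip
\noindent
{\em Case I.} We normalise $\xi_u\equiv\infty$. Fix $x$ and normalise $\xi_s(x)=\infty$. By theorem \ref{dichotomy} every
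orbit of $\Mt$ contains a point $P(s,z)$ with $s\in W^s(x)$ and $z\in\r^q$. At this point $(D_u,D_s)=(z,D_s(s))$, and $D_s$
maps $W^s(x)$ bijectively onto $\r^p$. Hence $(D_u,D_s)$ induces a bijection of the set of orbits onto $\r^q\times\r^p$. It
follows that $\xi_s\equiv\infty$ and that $\rho_u(\gamma)$ and $\rho_s(\gamma)$ are similarities. Let $e^{r_u(\gamma)}$ and
$e^{r_s(\gamma)}$ be their ratios.

Define a smooth function $\theta_u$ on $\Mt$ by $|v|_u=e^{\theta_u}|dD_u(v)|$, with the Euclidean norm on the right, and
define $\theta_s$ in the same way. Then
\be
X\theta_u>0,\qquad X\theta_s<0,\qquad \theta_u\circ\gamma=\theta_u-r_u(\gamma),\qquad \theta_s\circ\gamma=\theta_s-r_s(\gamma).
\label{theta}
\ee
So $d\theta_u$ descends to a closed 1-form on $M$ which is positive on $X$. Approximating it by a closed form with rational
periods we get a fibration of $M$ over the circle, transverse to $X$, with connected fibre $\Sigma$ \cite{TISCHLER}. Thus
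$\f$ is $C^\infty$ orbit equivalent to the suspension of the return map of $\Sigma$.

A component $\tilde\Sigma$ of the preimage of $\Sigma$ meets each orbit of $\Mt$ exactly once. Hence $(D_u,D_s)$ is a
diffeomorphism of $\tilde\Sigma$ onto $\r^{q+p}$. It exhibits $\Sigma$ as the quotient of $\r^{q+p}$ by the free and proper
action of $\Gamma_0=\pi_1\Sigma$. The return map is induced by an element of $\Gamma$, so it is affine and is a similarity on
each factor. It remains to show that $\Gamma_0$ acts by isometries.

If $r_u(\gamma)r_s(\gamma)\neq0$, then $\gamma$ has a fixed point in $\r^{q+p}$. In particular $\gamma\notin\Gamma_0$, and
$\gamma x'=\f_tx'$ for some $x'$ and some $t\neq0$. By (\ref{theta}) this gives $r_u(\gamma)r_s(\gamma)<0$. Such elements
exist, because $\f$ has closed orbits. The image of $(r_u,r_s)$ is thus a subgroup of $\r^2$ which misses the open positive
quadrant. It cannot contain two independent vectors, so it lies on a line, and this line is not a coordinate axis. Since
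$r_ur_s=0$ on $\Gamma_0$, we conclude that $r_u=r_s=0$ on $\Gamma_0$.

\medskip
\noindent
{\em Case II.} Here $p=q$. By the first paragraph of case I with time reversed, $\xi_s$ is not constant either. We regard
$S^q$ as the boundary of $\hyp^{q+1}$. Each point of $\hyp^{q+1}$ defines a visual metric on $S^q$. When the point moves a
distance $t$ along a geodesic towards $z\in S^q$, the visual metric at $z$ is multiplied by $e^t$. Hence the geodesic from
$\xi_u(x)$ to $D_u(x)$ has exactly one point whose visual metric at $D_u(x)$ pulls back to $|\cdot|_u$ at $x$. Let $\Phi(x)$
be the unit tangent vector of the geodesic at that point.

The map $\Phi:\Mt\to T^1\hyp^{q+1}$ is continuous and $\rho_u$-equivariant. By (\ref{adapted}) it takes orbits
monotonically into orbits of the geodesic flow. It is locally injective, because $\xi_u$ is constant on weak unstable leaves
and injective on strong stable leaves. Both manifolds have dimension $2q+1$, so $\Phi$ is a local homeomorphism.

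Pull back by $\Phi$ a Riemannian metric on $T^1\hyp^{q+1}$ invariant under all hyperbolic isometries. We obtain a
$\Gamma$-invariant length metric on $\Mt$, which is complete because $M$ is compact. So $\Phi$ is a covering. Since
$T^1\hyp^{q+1}$ is simply connected for $q\geq2$, it is a homeomorphism. Consequently $\rho_u$ is injective, and its image is
a cocompact discrete group acting freely on $T^1\hyp^{q+1}$. The same is true of $\rho_s$.

It remains to see that $\Phi$ is smooth. The time-reversed version of $\Phi$ shows that $D_s$ and $\xi_s$ are onto and that
the fibres of $D_s$ are the weak unstable leaves. Hence $\xi_u=\iota\circ D_s$ for a continuous map $\iota:S^p\to S^q$ which
intertwines $\rho_s$ and $\rho_u$. By theorem \ref{dichotomy}, $\iota$ is injective on the complement of $\xi_s(x)$ for every
$x$. It is therefore a homeomorphism. As $q\geq2$, Mostow's theorem \cite{MOSTOW} says that $\iota$ is M\"obius. Thus $\xi_u$
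and $\Phi$ are smooth. Finally $(D_u,\xi_u)$ is a submersion with kernel $\r X$, and $d\Phi(X)\neq0$ by (\ref{adapted}). So
$\Phi$ is a diffeomorphism, and it descends to the required orbit equivalence.\qed
\end{proof}

By the theorems of Bieberbach and Selberg, the manifold $\Sigma$ of case I is finitely covered by a torus, and the flow of
case II is finitely covered by the geodesic flow of a closed hyperbolic manifold. We single out two consequences. The first
removes the hypothesis of transitivity from the main theorem of \cite{ABOUANASS}.

\begin{corollary}
Every $C^\infty$ transversely holomorphic Anosov flow on a closed connected five-manifold is transitive, and it is $C^\infty$
orbit equivalent to one of the flows of theorem \ref{main}.
\end{corollary}
\begin{proof}
In $TM/\r X$ the stable and unstable bundles are complex line bundles, on which the flow acts by complex linear maps. So
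$p=q=2$ and the flow is bi-conformal.\qed
\end{proof}

\begin{corollary}
Let $f$ be a $C^\infty$ uniformly quasiconformal Anosov diffeomorphism of a closed connected manifold $\Sigma$, with both ranks
at least two. Suppose that one of the ranks is two, or that one of the bundles has a continuous invariant conformal
structure. Then $f$ is $C^\infty$ conjugate to an affine diffeomorphism of a flat manifold.
\end{corollary}
\begin{proof}
Apply theorem \ref{main} to the suspension of $f$. All its closed orbits cross $\Sigma$ positively. In case II a closed orbit
and the orbit obtained by reversing the geodesic represent opposite homology classes, so that case cannot occur. In case I
the proof works for any connected global cross-section, and we take this to be $\Sigma$.\qed
\end{proof}

\section{Examples}
\label{examples}
\begin{example}
The geodesic flow of a closed hyperbolic manifold of dimension $q+1\geq3$ is bi-conformal. So are all its smooth time
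changes, since the condition only involves the action on $TM/\r X$. This is the reason why theorem \ref{main} is stated up to
orbit equivalence. In this example $D(x)$ and $\xi(x)$ are the forward and backward endpoints of the geodesic through $x$.
The singular point of proposition \ref{rectangles} is really present: it corresponds to a geodesic whose two endpoints would
have to coincide.
\end{example}

\begin{example}
The case of mixed ranks does occur. The polynomial $t^3-t-1$ has one real root $\lambda>1$ and two complex roots of modulus
$\lambda^{-1/2}$. Let $A\in SL(3,{\mathbb Z})$ be its companion matrix. For $m\geq2$ the product of $m$ copies of $A$ is an
automorphism of the torus of dimension $3m$ which is a similarity on its stable and on its unstable subspace. Its suspension
is bi-conformal with $(p,q)=(2m,m)$. For $m=2$ we get $(p,q)=(4,2)$. By theorem \ref{main}, every uniformly quasiconformal
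Anosov flow with these ranks has a global cross-section and is orbit equivalent to an affine suspension.
\end{example}

\begin{example}
Some hypothesis on the ranks is necessary. Every Anosov flow in dimension three is bi-conformal, and this includes the
non-transitive flows of Franks and Williams \cite{FW}. The condition $p\geq2$ has been used at two decisive points. It gives
the factor $r_T^{p-1}$ in the proof of theorem \ref{moebius}, and it makes points have zero conformal capacity in appendix B.
\end{example}

\appendix
\section{The affine structure of the strong leaves}
The charts $H_x$ of F2 are constructed in \cite{SAD} for the time-one map. The hypothesis needed there is the uniform
exponential decay of
$$
\|(D\f_{-t}|_{E^u})^{-1}\|\,\|D\f_{-t}|_{E^u}\|^2,
$$
and this quantity is at most $K\|D\f_{-t}|_{E^u}\|$ by (\ref{qc}). We include the short verification of the remaining
assertions of F2.

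For $y\in W^u(x)$ put $A=H_y^{-1}\circ H_x$ and $A_n=H_{\f_{-n}y}^{-1}\circ H_{\f_{-n}x}$. Write $L_x$ and $L_y$ for the
restrictions of $D\f_{-n}$ to $E^u_x$ and $E^u_y$. Then
$$
A=L_y^{-1}\circ A_n\circ L_x .
$$
For large $n$ the maps $A_n$ are uniformly $C^2$ on the unit ball, and $DA_n(0)$ is close to an isometry. Differentiating once
at the origin gives $\|L_x\|\leq2\|L_y\|\|DA(0)\|$. Differentiating twice at any point $v$ gives, for large $n$,
$$
\|D^2A(v)\|\leq C\|L_y^{-1}\|\|L_x\|^2\leq2CK\|DA(0)\|\,\|L_x\|\longrightarrow0 .
$$
So $A$ is affine. For any real $t$ the maps $H_{\f_tx}^{-1}\circ\f_t\circ H_x$ satisfy a relation of the same form, and the
same estimate shows that they are linear. Hence the charts are equivariant under the whole flow.

\section{An extension lemma}
\begin{proposition}
Let $p\geq2$ and let $k:U\to U'$ be a $C^1$ diffeomorphism of bounded distortion between connected open subsets of $\r^p$.
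Suppose that $k\to\infty$ at every point of $\partial U\cap\r^p$, and that $k^{-1}\to\infty$ at every point of
$\partial U'\cap\r^p$. Then $k$ extends to a homeomorphism of $S^p$, and $\r^p\setminus U$ has at most one point.
\label{extension}
\end{proposition}
\begin{proof}
Since $p\geq2$, there are smooth compactly supported functions $\eta_n$ on $\r^p$, equal to one on the ball of radius $n$,
with $\int|\nabla\eta_n|^p\to0$. Extend $f_n=\eta_n\circ k$ by zero outside $U$. This function vanishes near each point of
$\partial U\cap\r^p$, so it is $C^1$ on $\r^p$. If $K_1$ bounds the distortion of $k$, then $\|Dk\|^p\leq K_1^{p-1}|\det Dk|$,
and therefore
$$
\int|\nabla f_n|^p\leq K_1^{p-1}\int|\nabla\eta_n|^p\longrightarrow0 .
$$
For large $n$ the function $f_n$ equals one on a fixed closed ball in $U$, and it vanishes on $\r^p\setminus U$. By Loewner's
inequality \cite{LOEWNER,VAISALA}, the $p$-energy of functions equal to zero and one on two given disjoint non-degenerate
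continua has a positive lower bound. So $\r^p\setminus U$ contains no non-degenerate continuum. Hence the compact set
$E=S^p\setminus U$ is totally disconnected, and by symmetry so is $E'=S^p\setminus U'$.

A compact totally disconnected set does not separate any ball of $S^p$ when $p\geq2$. The cluster set of $k$ at a point of
$E$ is therefore connected. It is contained in $E'$, so it is a single point. Thus $k$ extends continuously to $S^p$, and so
does $k^{-1}$. The two extensions are mutually inverse. Every point of $\r^p\setminus U$ is a boundary point of $U$ and is
sent to $\infty$, so there is at most one such point.\qed
\end{proof}

\end{document}
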